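\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\tde}{\tilde{\boldsymbol{\delta}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\check{P}}
\newcommand{\XD}{\check{\Xi}_{\mathcal{D}}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{\bf Multi-indexed ($q$-)Racah Polynomials\\ from Two Bilinear Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Odake and Sasaki on the multi-indexed
($q$-)Racah polynomials. Their chain of Darboux transformations is replaced by
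two bilinear identities for a single determinant, which is a symmetric
polynomial in a list of freely chosen energies. When one energy is zero, the
identities are the forward and backward shift relations. At other energies the
second identity gives the positivity of the weight, the orthogonality and the
norms. The Racah and $q$-Racah cases are treated together, and the degrees,
leading coefficients and normalisation are derived as well.
\end{abstract}

%======================================================================
\section{Introduction}

Exceptional and multi-indexed orthogonal polynomials \cite{gkm,os25} solve second
order equations and form complete orthogonal systems, although some degrees are
absent. Those of ($q$-)Racah type were found by Odake and Sasaki, first with one
index \cite{os23} and then with an arbitrary index set
$\cD=\{d_1,\ldots,d_M\}$ \cite{os}. The main theorem of \cite{os}, given in
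\S\,3.2 there, concerns two normalised Casorati determinants $\XD$ and
$\cP_{\cD,n}$. Both are polynomials in a sinusoidal coordinate, and $\XD$ is
positive on the lattice. The $\cP_{\cD,n}$ obey shift relations and a second
order difference equation, and they are orthogonal with explicit weight and norms.

The proof in \cite{os} deletes $M$ virtual states one after another. Each step
refactorises a Hamiltonian, transports the eigenvectors and the remaining virtual
state vectors, corrects the latter at a boundary point, and follows the signs of
two families of Casoratians. Shape invariance is obtained by an argument from
another paper, and the polynomial structure is reported without a detailed
derivation. The same method is used for semi-infinite lattices in \cite{os35},
and the later studies \cite{o17,o18} start from the results of \cite{os}.
Another route was developed by Dur\'an for the Charlier, Meixner and Hahn
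families, see \cite{du1,du2}. He multiplies the orthogonality measure of the dual
polynomials by a polynomial, applies Christoffel's theorem
\cite[Theorem 2.5]{szego}, and returns by duality.

The present proof needs neither intermediate Hamiltonians nor a dual measure.
It rests on the observation that {\em the backward shift relation remains true
when all the energies in it, including the groundstate energy, are independent
variables}. In this form it is proved by comparing two coefficients. At negative
energies it is a recursion with positive terms, so the weight is positive. At two
eigenvalues it telescopes, which gives the orthogonality and the norms. Thus
positivity, orthogonality and the backward shift are three uses of one formula.
The only results quoted in the proof are the difference equation, the forward
shift relation and the orthogonality of the ordinary ($q$-)Racah polynomials.

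Several ingredients are known. Dual polynomials are mentioned in \cite{os} as the
means of finding the normalisation constants, and reading the Casoratian as
Christoffel's determinant is Dur\'an's idea. Our first identity \eqref{F} is
Jacobi's identity for Casoratians, which is also used in \cite{os}. The simplest
case of the second identity \eqref{B} is the Christoffel--Darboux step, used in
\cite{os} to fix signs. In general the two are bilinear forms of the Christoffel
and Geronimus transformations, familiar from the discrete time Toda lattice
\cite{pgr,sz}. The action of the forward shift on virtual states appears in
\cite{o17}. Our contribution is the reduction of the theorem to these two
identities, which we prove directly.

Section two prepares the original system. The bilinear identities and their
consequences for a general tri-diagonal system are derived in \S\,\ref{sec:bil}.
The theorem is stated and proved in \S\,\ref{sec:main}. Section four contains
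some comments.

%======================================================================
\section{Original System}

\subsection{General setting}
\label{sec:gen}

Let $B(x)$ and $D(x)$ be real functions on $\mathbb{Z}_{\ge0}$ with $D(0)=0$, and
consider the equation
\begin{equation}
  B(x)\bigl(f(x)-f(x+1)\bigr)+D(x)\bigl(f(x)-f(x-1)\bigr)=\E f(x).
  \label{deq}
\end{equation}
We set $U(0)\eqdef0$, $U(x)\eqdef B(x-1)D(x)$ for $x\ge1$, and
\begin{equation}
  \beta(x)\eqdef\prod_{y=0}^{x-1}B(y),\qquad
  \omega(x)\eqdef\prod_{y=1}^{x}U(y),\qquad
  \phi_0(x)^2\eqdef\frac{\beta(x)^2}{\omega(x)}.
\end{equation}
The dual polynomials $p_x(\E)=(-\E)^x+\cdots$ are defined by $p_{-1}=0$, $p_0=1$
and
\begin{equation}
  \E p_x(\E)=-p_{x+1}(\E)+\bigl(B(x)+D(x)\bigr)p_x(\E)-U(x)p_{x-1}(\E).
  \label{rec}
\end{equation}
Multiplying \eqref{deq} by $\beta(x)$, we see that a solution with $f(0)=1$
satisfies
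\begin{equation}
  p_x(\E)=\beta(x)f(x).\qquad\text{In particular,}\quad p_x(0)=\beta(x).
  \label{pf}
\end{equation}

We call the system {\em finite\/} if, for some integer $N\ge0$,
\begin{equation}
  B(x)>0\ \ (0\le x<N),\qquad B(N)=0,\qquad D(x)>0\ \ (0<x\le N).
  \label{fin}
\end{equation}
Its Hamiltonian \cite{os12} is $\mathcal{H}=\mathcal{A}^\dagger\mathcal{A}$,
where $\mathcal{A}$ is the $N\times(N+1)$ matrix given by
$(\mathcal{A}f)(x)=\sqrt{B(x)}f(x)-\sqrt{D(x+1)}f(x+1)$. On $0\le x\le N$,
equation \eqref{deq} means $\mathcal{H}\phi_0f=\E\phi_0f$.
The recurrence \eqref{rec} can be written as
\[
  p_{x+1}-B(x)p_x=D(x)\bigl(p_x-B(x-1)p_{x-1}\bigr)-\E p_x .
\]
For a finite system and $\E<0$, induction gives $p_{x+1}>B(x)p_x\ge0$ for
$0\le x\le N$. Hence
\begin{equation}
  p_x(\E)>0\qquad(\E<0,\ \ 0\le x\le N+1).
  \label{ppos}
\end{equation}

\subsection{($q$-)Racah data}

We write $q=e^{-2h}$ and
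\[
  [z]\eqdef\frac{\sinh hz}{h},\qquad
  [z_1,\ldots,z_r]_k\eqdef\prod_{i=0}^{k-1}[z_1+i]\cdots[z_r+i].
\]
The $q$-Racah case is $h>0$. The Racah case is $h=0$, where $[z]=z$. In both
cases $[z]$ has the sign of $z$ for real $z$, and
\begin{equation}
  [s][t]-[s-z][t-z]=[z][s+t-z].
  \label{add}
\end{equation}
The parameters $\la=(a,b,c,d)$ are real. We put $\de\eqdef(1,1,1,1)$,
$\sigma\eqdef a+b-d-1$ and $\tilde d\eqdef\sigma+c$. The argument $\la$ is often
omitted, and {\em a superscript $+$ means that $\la$ is replaced by $\la+\de$}.
The data are
\begin{align}
  &B(x)=-\frac{[x+a][x+b][x+c][x+d]}{[2x+d][2x+d+1]},\\
  &D(x)=-\frac{[x+d-a][x+d-b][x+d-c][x]}{[2x+d-1][2x+d]},\\
  &\E_n=[n][n+\tilde d],\qquad \eta(x)=[x][x+d],\qquad
  \varphi(x)=\frac{[2x+d+1]}{[d+1]},\\
  &\cP_n(x)=\sum_{k=0}^n\frac{[-n,n+\tilde d,-x,x+d]_k}{[a,b,c,1]_k}
  =\frac{[n+\tilde d]_n}{[a,b,c]_n}\,\eta(x)^n+\cdots.
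  \label{Pn}
\end{align}
On the lattice we keep $D(0)=0$ also when $d=1$. The sum \eqref{Pn} is a
polynomial in $\eta(x)$ because $[i-x][i+x+d]=\eta(i)-\eta(x)$.

For $h=0$ this is the notation of \cite{os}. For $h>0$ the parameters there are
our $q^a,q^b,q^c,q^d$, and one translates by $1-q^z=2hq^{z/2}[z]$. Their
potentials and energies are ours times $4h^2q^{\tilde d/2}$, and their $\eta$ is
ours times $4h^2q^{d/2}$. This rescaling absorbs their constants $\kappa$ and
$\alpha$. The functions $\cP_n$, $\varphi$ and $\phi_0$ are the same.

We quote three classical facts \cite[\S\,9.2, \S\,14.2]{kls}. First, $\cP_n$
solves \eqref{deq} with $\E=\E_n$. Second,
\begin{equation}
  \cP_n(x)-\cP_n(x+1)=\E_n\frac{\varphi(x)}{B(0)}\,\cP^+_{n-1}(x)\qquad(n\ge1).
  \label{fwd0}
\end{equation}
These two are rational identities in $a$ or $q^a$, so $a$ need not be a negative
integer. Third, for $a=-N$,
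\begin{equation}
  \sum_{x=0}^N\phi_0(x)^2\cP_n(x)\cP_k(x)=\mathcal{N}_n\delta_{nk}
  \qquad(0\le n,k\le N),
  \label{orth0}
\end{equation}
where $\mathcal{N}_n$ is the classical squared norm, written $d_n(\la)^{-2}$ in
\cite{os}.

We derive algebraic identities for {\em generic\/} $\la$, meaning that
$1,a,b,c,d$ are linearly independent over $\mathbb{Q}$. By continuity they then
hold wherever their terms are defined. Inspection of the factors of $B$ and $D$
gives
\begin{gather}
  \beta(x)=(-1)^x\frac{[a,b,c,d]_x}{[d]_{2x}},\qquad
  \beta(x;\la+k\de)=\frac{(-1)^k[2x+d+k]_k}{[a,b,c]_k}\,\beta(x+k),
  \label{beta}\\
  \beta^+(x)=\frac{\varphi(x)}{B(0)}\,\beta(x+1),\qquad U^+(x)=B(x)D(x).
  \label{plus}
\end{gather}
Multiply \eqref{fwd0} by $\beta(x+1)$ and use \eqref{pf} and
$\E^+_{n-1}=\E_n-\E_1$. We obtain
\begin{equation}
  p_{x+1}(\E)-B(x)p_x(\E)=-\E\,p^+_x(\E-\E_1)
  \label{pshift}
\end{equation}
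for $\E=\E_1,\E_2,\ldots$, and therefore for all $\E$.

\subsection{Twist and virtual energies}

The twist of \cite{os} is $\la'\eqdef(a',b',c,d)$ with $a'\eqdef d-a+1$ and
$b'\eqdef d-b+1$. With $\tde\eqdef(0,0,1,1)$ we have $(\la+\de)'=\la'+\tde$ and
$(\la+\tde)'=\la'+\de$. The twist exchanges
\begin{equation}
  R(x)\eqdef[x+a][x+b]\quad\text{and}\quad
  R'(x)\eqdef[x+a'][x+b']=R(-x-d-1).
  \label{R}
\end{equation}
The parameters $a,b$ enter $B(x)$ only through the factor $R(x)$, and $D(x)$ only
through $R'(x-1)$. So $U(x;\la')=U(x)$. By \eqref{add},
$R(x)-R'(x)=[\sigma][2x+d+1]$, whence
\[
  B(x)+D(x)-B(x;\la')-D(x;\la')
  =-[\sigma]\frac{[x+c][x+d]-[x][x+d-c]}{[2x+d]}=-[\sigma][c].
\]
The virtual energies and the virtual state polynomials are
\begin{equation}
  \tE_w\eqdef-[c+w][\sigma-w],\qquad \check\xi_w(x)\eqdef\cP_w(x;\la').
\end{equation}
From \eqref{add} we get, for arbitrary $w$ and $z$,
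\begin{equation}
  \tE_w-\tE_z=[w-z][w+z+c-\sigma],\qquad
  \tE^+_w=\tE_w-\E_1,\qquad \tE_{n+\sigma}=\E_n.
  \label{ener}
\end{equation}
In particular $\E_w(\la')=\tE_w-\tE_0$. Thus \eqref{rec} and \eqref{pf} give
\begin{equation}
  p_x(\E)=p_x(\E-\tE_0;\la'),\quad
  p_x(\tE_w)=\beta(x;\la')\check\xi_w(x),\quad
  p_x(\E_n)=\beta(x)\cP_n(x).
  \label{values}
\end{equation}
Virtual states and eigenstates are therefore values of the same polynomials $p_x$.

%======================================================================
\section{Multi-indexed ($q$-)Racah Polynomials}

For a list $S=(s_1,\ldots,s_m)$ of energies we define
\begin{equation}
  \tau_S(x)\eqdef
  \frac{\det\bigl(p_{x+j-1}(s_k)\bigr)_{1\le j,k\le m}}{\Delta(S)},\quad
  \Delta(S)\eqdef\prod_{j<k}(s_j-s_k),\quad
  \pi_S(v)\eqdef\prod_{k=1}^m(v-s_k),
\end{equation}
with $\tau_\emptyset=1$. We write $\tau_{S,u}$ when $u$ is appended to $S$.
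The determinant is alternating, so $\tau_S(x)$ is a symmetric polynomial in the
$s_k$. By Vandermonde's formula its highest degree part is $\prod_k(-s_k)^x$.
In particular it is not the zero polynomial, and
\begin{equation}
  \tau_S(0)=1.
  \label{tau0}
\end{equation}

\subsection{Two bilinear identities}
\label{sec:bil}

In this subsection $B$ and $D$ are arbitrary, as in \S\,\ref{sec:gen}.

\step{the identities}

For all $S$, $u$, $v$ and all integers $x\ge0$ we claim
\begin{gather}
  \tau_{S,u}(x+1)\tau_{S,v}(x)-\tau_{S,u}(x)\tau_{S,v}(x+1)
  =(v-u)\,\tau_S(x+1)\tau_{S,u,v}(x),
  \label{F}\\
  \tau_S(x)\tau_{S,u,v}(x)-U(x)\,\tau_S(x+1)\tau_{S,u,v}(x-1)
  =\tau_{S,u}(x)\tau_{S,v}(x),
  \label{B}
\end{gather}
where the term containing $U(0)$ is absent.

Treat the energies as indeterminates. Expansion along the last column gives
\begin{equation}
  \pi_S(v)\tau_{S,v}(x)=\sum_{j=0}^mc_j\,p_{x+j}(v),\qquad
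  c_0=\tau_S(x+1),\quad c_m=(-1)^m\tau_S(x),
  \label{exp}
\end{equation}
with all $c_j$ independent of $v$. Since $\tau_{S,u}(x)\neq0$, {\em a linear
combination of $m+1$ consecutive polynomials $p_x(v),\ldots,p_{x+m}(v)$ which
vanishes at $v=s_1,\ldots,s_m,u$ is zero}.

Multiply \eqref{F} by $\pi_S(v)$. By \eqref{exp}, both sides become combinations
of $p_x(v),\ldots,p_{x+m+1}(v)$, and both vanish at $v=s_1,\ldots,s_m,u$. On
each side the coefficient of $p_x(v)$ is $\tau_S(x+1)\tau_{S,u}(x+1)$. The
difference involves only $m+1$ consecutive polynomials, so it is zero.

Multiply \eqref{B} by $(v-u)\pi_S(v)$, and absorb the factor $v$ on the right by
\eqref{rec}. Both sides become combinations of
$p_{x-1}(v),\ldots,p_{x+m+1}(v)$, and both vanish at $v=s_1,\ldots,s_m,u$. On
each side the coefficients of $p_{x-1}(v)$ and $p_{x+m+1}(v)$ are
\[
  -U(x)\tau_S(x+1)\tau_{S,u}(x)\qquad\text{and}\qquad
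  (-1)^{m+1}\tau_S(x)\tau_{S,u}(x).
\]
Again the difference is zero. This proves \eqref{F} and \eqref{B}.

\step{positivity}

For a finite system and any list $S$ of negative numbers,
\begin{equation}
  \tau_S(x)>0\qquad(0\le x\le N+1).
  \label{pos}
\end{equation}
For lists of length at most one this follows from \eqref{ppos}. Suppose that it
holds for $\tau_S$, $\tau_{S,u}$ and $\tau_{S,v}$. We have $U(0)=U(N+1)=0$, and
$U(x)>0$ in between. So \eqref{B} gives $\tau_{S,u,v}(x)>0$ for
$x=0,1,\ldots,N+1$ successively.

\step{summation}

For the same systems and lists, any $u$, and any zero $v$ of $p_{N+1}$,
\begin{equation}
  \sum_{x=0}^N\frac{\tau_{S,u}(x)\tau_{S,v}(x)}{\omega(x)\tau_S(x)\tau_S(x+1)}
  =\frac{1}{\pi_S(v)}\sum_{x=0}^N\frac{p_x(u)p_x(v)}{\omega(x)}.
  \label{sum}
\end{equation}
Indeed, by \eqref{B} the left side telescopes to
$\tau_{S,u,v}(N)/\bigl(\omega(N)\tau_S(N+1)\bigr)$. The sum on the right is the
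case $S=\emptyset$. So we must show
\begin{equation}
  \pi_S(v)\tau_{S,u,v}(N)=\tau_S(N+1)\tau_{u,v}(N).
  \label{end}
\end{equation}
Since $U(N+1)=0$, we have
$p_{N+1+j}(\E)=p_{N+1}(\E)\bigl((-\E)^j+\cdots\bigr)$ for $j\ge0$. Hence
$\tau_X(N+1)=\prod_{s\in X}p_{N+1}(s)$ for every list $X$. Also, only the term
$j=0$ survives in \eqref{exp} at $x=N$, so
$\pi_X(v)\tau_{X,v}(N)=\tau_X(N+1)p_N(v)$. Comparing $X=(S,u)$ with $X=(u)$
gives \eqref{end} for $u\ne v$, and by continuity for $u=v$.

\subsection{The main theorem and its proof}
\label{sec:main}

Let $\cD=\{d_1,\ldots,d_M\}$ consist of $M\ge1$ distinct non-negative integers.
From now on
\[
  S\eqdef(\tE_{d_1},\ldots,\tE_{d_M}),\qquad \bmu\eqdef\la+M\tde,\qquad
  \ell\eqdef\sum_{j=1}^Md_j-\tfrac12M(M-1).
\]
As in \cite{os}, the $\tE_{d_j}$ are assumed distinct. The denominator polynomial
and the multi-indexed polynomials are
\begin{align}
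  \XD(x)&\eqdef
  \frac{\det\bigl(\check\xi_{d_1}(x+j),\ldots,\check\xi_{d_M}(x+j)
  \bigr)_{0\le j<M}}{\Delta(S)\,V_M(x)},
  \label{Xdef}\\
  \cP_{\cD,n}(x)&\eqdef
  \frac{\det\bigl(\check\xi_{d_1}(x+j),\ldots,\check\xi_{d_M}(x+j),\,
  r_j(x)\cP_n(x+j)\bigr)_{0\le j\le M}}{\Delta(S,\E_n)\,V_{M+1}(x)},
  \label{Pdef}
\end{align}
where $j$ labels the rows and
\begin{equation}
  V_m(x)\eqdef\prod_{k=0}^{m-1}\frac{(-1)^k[2x+d+k]_k}{[a',b',c]_k},\qquad
  r_j(x)\eqdef
  \frac{\prod_{i=0}^{j-1}R(x+i)\prod_{i=j}^{M-1}R'(x+i)}{[a',b']_M}.
\end{equation}
These are the definitions of \cite{os} with the constants multiplied out. The two
denominators are written there as $\mathcal{C}_{\cD}\varphi_M$ and
$\mathcal{C}_{\cD,n}\varphi_{M+1}$, and $r_j(x)$ as $r_{j+1}(x+j)$.
The shift operators and the deformed potentials are
\begin{align}
  &\mathcal{F}_{\cD}f(x)\eqdef B(0;\bmu)\,
  \frac{\XD^+(x+1)f(x)-\XD^+(x)f(x+1)}{\varphi(x;\bmu)\,\XD(x+1)},\\
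  &\mathcal{B}_{\cD}f(x)\eqdef\frac{1}{B(0;\bmu)\,\XD^+(x)}
  \Bigl(B(x;\bmu)\varphi(x;\bmu)\XD(x)f(x)\nonumber\\
  &\hspace{45mm}-D(x;\bmu)\varphi(x-1;\bmu)\XD(x+1)f(x-1)\Bigr),\\
  &B_{\cD}(x)\eqdef B(x;\bmu)\frac{\XD(x)\XD^+(x+1)}{\XD(x+1)\XD^+(x)},\quad
  D_{\cD}(x)\eqdef D(x;\bmu)\frac{\XD(x+1)\XD^+(x-1)}{\XD(x)\XD^+(x)}.
\end{align}
For the statements involving positivity we take the range
\begin{equation}
  a=-N,\qquad d>0,\qquad 0<c<d+1,\qquad \max\cD<\sigma.
  \label{range}
\end{equation}
It contains the range of \cite{os}, and it is the one adopted in \cite{o18}.

\medskip\noindent
{\bf Theorem} (Odake and Sasaki \cite{os}). Statements (a)--(c) hold for every
$\la$ for which their terms are defined. Statements (d) and (e) hold in the range
\eqref{range}.
\begin{itemize}
\item[(a)] $\XD(x)$ is a polynomial of degree at most $\ell$ in
$\eta(x;\bmu-\tde)$, and $\cP_{\cD,n}(x)$ is a polynomial of degree at most
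$\ell+n$ in $\eta(x;\bmu)$. The coefficients of these top powers are generically
non-zero and equal
\begin{align}
  c^\Xi_{\cD}&=\prod_{j=1}^M
  \frac{[d_j+c-\sigma]_{d_j}\,[a',b',c]_{j-1}}{[a',b',c]_{d_j}}
  \prod_{j<k}\frac{1}{[d_j+d_k+c-\sigma]},
  \label{cX}\\
  c^P_{\cD,n}&=c^\Xi_{\cD}\,
  \frac{[n+\tilde d]_n\,[c]_M}{[a,b,c]_n\prod_{j=1}^M[c+n+d_j]}.
  \label{cP}
\end{align}
\item[(b)] $\XD(0)=\cP_{\cD,n}(0)=1$ and $\cP_{\cD,0}=\XD^+$. If $d_M=0$, then
$\XD$ and $\cP_{\cD,n}$ coincide with the polynomials of the index set
$\{d_1-1,\ldots,d_{M-1}-1\}$ at $\la+\tde$.
\item[(c)] For $n\ge1$,
\begin{equation}
  \mathcal{F}_{\cD}\cP_{\cD,n}=\E_n\cP^+_{\cD,n-1},\qquad
  \mathcal{B}_{\cD}\cP^+_{\cD,n-1}=\cP_{\cD,n}.
  \label{shift}
\end{equation}
For $n\ge0$, $\mathcal{B}_{\cD}\mathcal{F}_{\cD}\cP_{\cD,n}=\E_n\cP_{\cD,n}$.
Written out, this says that $\cP_{\cD,n}/\XD^+$ solves \eqref{deq} with the
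potentials $B_{\cD}$, $D_{\cD}$ and the energy $\E_n$.
\item[(d)] $\XD(x)>0$ for $x=0,1,\ldots,N+1$. The $\cP_{\cD,n}$ with
$0\le n\le N$ are a complete orthogonal system for a positive weight:
\begin{equation}
  \sum_{x=0}^N\frac{\phi_0(x;\bmu)^2\,\cP_{\cD,n}(x)\cP_{\cD,k}(x)}
  {\XD(x)\XD(x+1)}
  =\frac{(-1)^M[a',b',c]_M}{[d+1]_M}\,
  \frac{\mathcal{N}_n\,\delta_{nk}}{\prod_{j=1}^M(\E_n-\tE_{d_j})}.
  \label{orth}
\end{equation}
\item[(e)] $B_{\cD}$ and $D_{\cD}$ satisfy \eqref{fin}. Their Hamiltonian
$\mathcal{H}_{\cD}=\mathcal{A}_{\cD}^\dagger\mathcal{A}_{\cD}$ has the
eigenvalues $\E_0,\ldots,\E_N$ and the eigenvectors $\psi_{\cD}\cP_{\cD,n}$,
where
\[
  \psi_{\cD}(x)\eqdef\phi_0(x;\bmu)\sqrt{\frac{\XD(1)}{\XD(x)\XD(x+1)}}.
\]
For $N\ge1$ it is shape invariant:
$\mathcal{A}_{\cD}\mathcal{A}_{\cD}^\dagger=\mathcal{H}^+_{\cD}+\E_1$.
\end{itemize}

We first express the polynomials through $\tau$. Parts (b)--(e) are then read off
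from \S\,\ref{sec:bil}. Part (a) is independent of them and comes last.

\step{the polynomials in terms of $\tau$}

Let $\la$ be generic and $x\in\mathbb{Z}_{\ge0}$. By \eqref{beta} and
$\bmu'=\la'+M\de$,
\[
  V_m(x)\prod_{k=0}^{m-1}\beta(x+k;\la')=\prod_{k=0}^{m-1}\beta(x;\la'+k\de),
  \qquad
  r_j(x)=\frac{\beta(x+j;\la)}{\beta(x+j;\la')}\,
  \frac{\beta(x;\bmu')}{\beta(x;\bmu)}.
\]
Put $g(x)\eqdef\prod_{k=0}^{M-1}\beta(x;\la'+k\de)$. Substituting \eqref{values}
into \eqref{Xdef} and \eqref{Pdef} gives
\begin{equation}
  \tau_S(x)=g(x)\XD(x),\qquad
  \tau_{S,\E_n}(x)=g(x)\beta(x;\bmu)\cP_{\cD,n}(x).
  \label{dict1}
\end{equation}
We need two telescoping products:
\begin{align}
  \frac{g^+(x)}{g(x)}
  &=\prod_{k=0}^{M-1}\frac{\beta(x;\la+(k+1)\tde)}{\beta(x;\la+k\tde)}
  =\frac{\beta(x;\bmu)}{\beta(x)},
  \label{g1}\\
  \frac{g(x+1)g(x-1)}{g(x)^2}
  &=\prod_{k=0}^{M-1}\frac{U(x;\la'+(k+1)\de)}{U(x;\la'+k\de)}
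  =\frac{U(x;\bmu)}{U(x)}\qquad(x\ge1).
  \label{g2}
\end{align}
The first holds because $(\la+\de)'=\la'+\tde$ and the ratio
$\beta(x;\la+\tde)/\beta(x;\la)$ does not depend on $a,b$. The second holds
because $B(x)/B(x-1)=U^+(x)/U(x)$ by \eqref{plus}, and $U$ is twist invariant.

Let $X$ be any list. In the determinant defining $\tau_{0,X}(x)$, replace each
row $p_{y+1}$ by $p_{y+1}-B(y)p_y$, starting from the bottom and keeping the top
row. The first column becomes $(\beta(x),0,\ldots,0)$, and \eqref{pshift} gives
\begin{equation}
  \tau_{0,X}(x)=\beta(x)\,\tau^+_{X-\E_1}(x),
  \label{taushift}
\end{equation}
where $\E_1$ is subtracted from every entry of $X$. Now $S-\E_1=S^+$ and
$\E_n-\E_1=\E^+_{n-1}$. So \eqref{dict1} at $\la+\de$ and \eqref{g1} yield
\begin{equation}
\begin{split}
  \tau_{S,0}(x)&=g(x)\beta(x;\bmu)\XD^+(x),\\
  \tau_{S,0,\E_n}(x)&=g(x)\beta(x;\bmu)\beta(x;\bmu+\de)\cP^+_{\cD,n-1}(x).
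\end{split}
  \label{dict2}
\end{equation}

\step{normalisation and shift relations: (b), (c)}

The functions in (b) and (c) are rational in $x$ or $q^x$, so it is enough to
consider non-negative integers $x$. The normalisation follows from \eqref{tau0}
and \eqref{dict1}. Comparing \eqref{dict1} at $n=0$ with \eqref{dict2} gives
$\cP_{\cD,0}=\XD^+$.

For the case $d_M=0$, note that $\la\to\la+\tde$ fixes $\E_n$ and that
$\tE_w(\la+\tde)=\tE_{w+1}(\la)$. By the first relation in \eqref{values},
formula \eqref{taushift} at $\la'$ therefore reads
$\tau_{\tE_0,X}(x;\la)=\beta(x;\la')\tau_X(x;\la+\tde)$. Passing from $(M,\la)$
to $(M-1,\la+\tde)$ fixes $\bmu$ and removes the same factor $\beta(x;\la')$ from
$g$. So \eqref{dict1} gives the rest of (b).

Now take $u=0$, $v=\E_n$ in \eqref{F} and \eqref{B}, and insert \eqref{dict1} and
\eqref{dict2}. By \eqref{plus},
$\beta(x;\bmu+\de)=\beta(x+1;\bmu)\varphi(x;\bmu)/B(0;\bmu)$.
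Dividing \eqref{F} by $g(x)g(x+1)\beta(x;\bmu)\beta(x+1;\bmu)$ gives
\[
  \XD^+(x+1)\cP_{\cD,n}(x)-\XD^+(x)\cP_{\cD,n}(x+1)
  =\E_n\frac{\varphi(x;\bmu)}{B(0;\bmu)}\,\XD(x+1)\cP^+_{\cD,n-1}(x).
\]
Dividing \eqref{B} by $g(x)^2\beta(x;\bmu)^2$ and using \eqref{g2} gives, for
$x\ge1$,
\begin{multline*}
  \frac{B(x;\bmu)\varphi(x;\bmu)}{B(0;\bmu)}\,\XD(x)\cP^+_{\cD,n-1}(x)\\
  -\frac{D(x;\bmu)\varphi(x-1;\bmu)}{B(0;\bmu)}\,\XD(x+1)\cP^+_{\cD,n-1}(x-1)
  =\XD^+(x)\cP_{\cD,n}(x).
\end{multline*}
These are the relations \eqref{shift}. Their composition is the difference
equation for $n\ge1$. For $n=0$ it follows from $\mathcal{F}_{\cD}\XD^+=0$.

\step{positivity and orthogonality: (d)}

In the range \eqref{range} the numbers $a',b,c,d$ are positive, and
$b'=-N-\sigma$ with $\sigma>\max\cD\ge M-1$. Consequently \eqref{fin} holds at
$\la$ and at $\bmu$, we have $\tE_{d_j}<0=\E_0<\cdots<\E_N$, and the definitions
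\eqref{Xdef}, \eqref{Pdef} make sense for $n\le N$. Moreover $[b'+i]<0$ for
$0\le i\le N+M-1$, so $g(x)>0$ for $0\le x\le N+1$. The positivity of $\XD$ now
follows from \eqref{pos} and \eqref{dict1}.

Since $p_{N+1}(\E_n)=\beta(N+1)\cP_n(N+1)=0$, we may take $u=\E_k$ and $v=\E_n$
in \eqref{sum}. By \eqref{values} and \eqref{orth0} its right side is
$\mathcal{N}_n\delta_{nk}/\pi_S(\E_n)$. The product of \eqref{g2} over
$1,\ldots,x$ reads $\omega(x)g(x+1)=g(1)g(x)\omega(x;\bmu)$. So by \eqref{dict1}
the left side of \eqref{sum} is the left side of \eqref{orth} divided by
\[
  g(1)=\prod_{k=0}^{M-1}B(0;\la'+k\de)=\frac{(-1)^M[a',b',c]_M}{[d+1]_M}.
\]
This proves \eqref{orth}. The $N+1$ vectors are non-zero and orthogonal, hence
complete.

\step{the deformed Hamiltonian: (e)}

For $N=0$ the statement is trivial. For $N\ge1$ the point $\la+\de$ satisfies
\eqref{range} with $N-1$ in place of $N$, so $\XD^+(x)>0$ for $0\le x\le N$.
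Hence $B_{\cD}$ and $D_{\cD}$ satisfy \eqref{fin}. The square of their
groundstate, $\prod_{y<x}B_{\cD}(y)/D_{\cD}(y+1)$, telescopes to
$\psi_{\cD}(x)^2\XD^+(x)^2$. The eigenvectors are therefore given by (c) and
\S\,\ref{sec:gen}.

By \eqref{plus}, $\phi_0^+(x)^2=\phi_0(x)^2\varphi(x)^2B(x)/B(0)$. Using this at
$\bmu$, the definitions of the shift operators become
\[
  \mathcal{A}_{\cD}(\psi_{\cD}f)
  =B_{\cD}(0)^{-\frac12}\,\psi^+_{\cD}\,\mathcal{F}_{\cD}f,\qquad
  \mathcal{A}_{\cD}^\dagger(\psi^+_{\cD}f)
  =B_{\cD}(0)^{\frac12}\,\psi_{\cD}\,\mathcal{B}_{\cD}f.
\]
By \eqref{shift}, $\mathcal{A}_{\cD}\mathcal{A}_{\cD}^\dagger$ has the eigenvalue
$\E_n$ on $\psi^+_{\cD}\cP^+_{\cD,n-1}$ for $1\le n\le N$. So does
$\mathcal{H}^+_{\cD}+\E_1$. These vectors form a basis, so the two matrices are
equal.

\step{polynomial structure: (a)}

Let $h>0$ and let $\la$ be generic. Write $m$ for the size of the determinant in
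\eqref{Xdef} or \eqref{Pdef}, and $y\eqdef[x][x+d+m-1]$ for the corresponding
coordinate. The entries are Laurent polynomials in $q^x$, and $V_m$ is a constant
times $\prod_{0\le j<k<m}[2x+d+j+k]$.

At a zero of $[2x+d+t]$, rows $j<k$ with $j+k=t$ coincide. Indeed, there
$\eta(x+j)=\eta(x+k)$. Also $R'(x+i)=R(x+t-1-i)$ by \eqref{R}, and the product of
these equations over $j\le i<k$ gives $r_j=r_k$. The pairs with a given sum $t$
are disjoint and the zeros are simple, so subtracting rows extracts one factor
$[2x+d+t]$ for each pair. Factors with different $t$ have no common zero. Hence
the quotient by $V_m$ is a Laurent polynomial.

The reflection $x\to-x-d-m+1$ reverses the order of the rows, again by
\eqref{R}. It multiplies both the determinant and $V_m$ by $(-1)^{m(m-1)/2}$.
The quotient is thus invariant. It is therefore a polynomial in
$q^{-x}+q^{x+d+m-1}$, that is, in $y$.

To find its top term let $x\to+\infty$. Then
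$[x+s][x+t]\sim y\,q^{-(s+t-d-m+1)/2}$, so the entry in row $j$ and column $k$ is
asymptotic to $\gamma_k\,y^{e_k}q^{-w_k(j-(m-1)/2)}$, where by \eqref{Pn}
\begin{alignat*}{4}
  w_k&=d_k,&\quad e_k&=d_k,&\quad
  \gamma_k&=\frac{[d_k+c-\sigma]_{d_k}}{[a',b',c]_{d_k}}&\quad&(k\le M),\\
  w_k&=n+\sigma,&\quad e_k&=n+M,&\quad
  \gamma_k&=\frac{[n+\tilde d]_n}{[a,b,c]_n[a',b']_M}&\quad&(k=M+1).
\end{alignat*}
The powers of $q$ form a Vandermonde determinant, equal to
$\prod_{j<k}2h[w_k-w_j]$. In the denominator, \eqref{ener} gives
$\Delta=\prod_{j<k}[w_j-w_k][w_j+w_k+c-\sigma]$, and
$V_m\sim(-2hy)^{m(m-1)/2}/\prod_{k=0}^{m-1}[a',b',c]_k$. So the top term is
\[
  \frac{\prod_{k=1}^m\gamma_k\,[a',b',c]_{k-1}}
  {\prod_{j<k}[w_j+w_k+c-\sigma]}\;y^{\,e_1+\cdots+e_m-m(m-1)/2}.
\]
For $m=M$ this is $c^\Xi_{\cD}y^\ell$, and for $m=M+1$ it is
$c^P_{\cD,n}y^{\ell+n}$.

A polynomial of bounded degree in $y$ is recovered by Lagrange interpolation from
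its values at finitely many large real $x$. These values and the nodes are
continuous in $(h,\la)$. Hence (a) extends to $h=0$ and to non-generic $\la$.
The proof of the theorem is complete.\hfill$\square$

\medskip
In the $q$-Racah normalisation of $\eta$ used in \cite{os}, the coefficients
\eqref{cX} and \eqref{cP} are divided by $(4h^2q^{(d+M-1)/2})^\ell$ and
$(4h^2q^{(d+M)/2})^{\ell+n}$. This amounts to replacing every $[z]$ by $1-q^z$,
which is the form given there.

%======================================================================
\section{Summary and Comments}

Up to explicit products, the four polynomials $\XD$, $\cP_{\cD,n}$, $\XD^+$ and
$\cP^+_{\cD,n-1}$ are the values of one determinant $\tau$ at the lists $S$,
$(S,\E_n)$, $(S,0)$ and $(S,0,\E_n)$. The identities \eqref{F} and \eqref{B}
among them are the shift relations, and \eqref{B} at other energies gives the
positivity and the orthogonality. Division by $\Delta(S)$ makes $\tau_S$
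symmetric, so no order of deletion and no signs have to be followed. The
recurrence \eqref{rec} holds for all $x\ge0$, so no boundary correction is needed.

If $u$ is a further virtual energy instead of $0$, the same two identities
connect the polynomials with $M$ and $M+1$ indices. This is how the Darboux steps
of \cite{os} appear in the present setting.

The condition $2\max\cD\le a+b-c-d$ is imposed in \cite{os} to make every term of
the series for $\check\xi_{d_j}$ non-negative. Because of \eqref{ppos} it plays
no role here. The relation \eqref{orth} is rational in $b,c,d$ or in
$q^b,q^c,q^d$ and holds on an open set. It therefore persists for $a=-N$ wherever
its terms are defined, although the weight need not stay positive.

Finally, the oscillation property noted in \cite{os} follows from (e) in the same
way as there. For a real symmetric tri-diagonal matrix with negative off-diagonal
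entries, the eigenvector of the $(n+1)$-th smallest eigenvalue has exactly $n$
sign changes \cite{gladwell}. Hence $\cP_{\cD,n}(0),\ldots,\cP_{\cD,n}(N)$
changes sign exactly $n$ times.

%======================================================================
\end{document}
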